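\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\UT}{UT}

\title[Magnus pairs in free polynilpotent groups]{Explicit Magnus pairs in\\
  free polynilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In a group with the Magnus property, the normal closure of an
  element determines that element up to conjugation and inversion.
  Klopsch, Mendon\c{c}a and Petschick showed that a free polynilpotent
  group has this property exactly when it is nilpotent of class at
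  most~$2$.

  We give a short, elementary proof.  Three explicit pairs of words in
  two letters cover every class row for which the property fails, and
  matrices of size $2$, $4$ and $6$ separate their conjugacy classes.
  The same pairs settle the question for every variety defined by an
  outer commutator word.  As a by-product we obtain explicit
  torsion-free nilpotent groups of every class with the Magnus
  property.
\end{abstract}

\maketitle

\section{Introduction}

Two elements $g,h$ of a group $G$ form a \emph{Magnus pair} if they
have the same normal closure in $G$, although $h$ is conjugate neither
to $g$ nor to $g^{-1}$; the term is borrowed from~\cite{LoTo}.  A
group without such pairs is said to have the \emph{Magnus property}.
Examples include free groups~\cite{Ma30} and their direct
products~\cite{KlKu16}.  Finite and profinite groups with the property
are studied in~\cite{GaMa,MaZa}.

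Passing from free groups to relatively free groups changes the
picture.  By a theorem of Evans~\cite{Ev94}, a primitive element of a
free metabelian group never belongs to a Magnus pair.  On the other
hand, Timoshenko~\cite{Ti97} found non-conjugate elements with equal
normal closures in a free abelian-by-(class-$2$ nilpotent) group.
Klopsch, Mendon\c{c}a and Petschick~\cite{KMP} asked which relatively
free groups have the Magnus property, and they gave the answer for all
polynilpotent varieties.

For $l\in\N$ and $\mathbf{c}=(c_1,\dots,c_l)\in\N^l$, the variety
$\mathcal{N}_{\mathbf{c}}$ of \emph{polynilpotent groups of class row}
$\mathbf{c}$ consists of the groups $H$ with
\[
  \gamma_{c_l+1}\bigl(\cdots\gamma_{c_2+1}(\gamma_{c_1+1}(H))\cdots\bigr)=1.
\]
Our aim is a short proof of their main result,
\cite[Thm.~1.1]{KMP}.

\begin{theorem}[Klopsch--Mendon\c{c}a--Petschick]\label{thm:main}
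  Let $d,l\in\N$ and $\mathbf{c}\in\N^l$.  For the
  $\mathcal{N}_{\mathbf{c}}$-free group $G$ of rank $d$, the following
  are equivalent:
  \begin{enumerate}
  \item[(a)] $G$ has the Magnus property;
  \item[(b)] $G$ is nilpotent of class at most $2$;
  \item[(c)] $d=1$ or $\mathbf{c}\in\{(1),(2)\}$.
  \end{enumerate}
\end{theorem}

The proof in~\cite{KMP} constructs Magnus pairs near the bottom of the
polynilpotent series, and then has to control conjugation by the whole
group.  This involves a lifting procedure, Magnus embeddings, a
determination of centralisers through free Lie rings, exterior squares
of relation modules, and the absence of zero-divisors in group rings
of right-orderable groups.

We work at the top of the group, with words so short that a fixed
matrix group already tells them apart.  For distinct free generators
$x,y$ and $z=[x,y]$, the pairs are as follows.
\[
  \begin{array}{l|l|l|l}
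    \text{class row} & g & h & \text{separated by}\\ \hline
    (c) \text{ with } c\ge3 & x & x\,[x,y,y]
      & \text{the rank of a $4\times4$ matrix}\\
    (1,1) & x^5z & x^5z^{x}z^{x^{-1}}z^{-1}
      & \text{the length of a translation}\\
    \text{all others with } l\ge2 & x & x\,[x,z,z]
      & \text{the rank of a $6\times6$ matrix}
  \end{array}
\]
The main saving comes from the last line.  The elements $x$ and
$x[x,z,z]$ have the same normal closure in every soluble group, yet
they can be separated in a nilpotent group of class~$5$, and such a
group lies in each of the varieties concerned.  Evans' theorem shows
that a free generator cannot serve in the middle line.  The only
results that we import are two textbook facts, recalled in
Section~\ref{sec:prelim}.

The three pairs also apply to further varieties.  A variable is an
\emph{outer commutator word} of weight~$1$, and the commutator of two
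outer commutator words of weights $i$ and $j$, in disjoint sets of
variables, is one of weight $i+j$.

\begin{theorem}\label{thm:outer}
  Let $G$ be free of rank $d\in\N$ in the variety defined by an outer
  commutator word of weight $k\ge2$.  Then the conditions
  \textup{(a)} and \textup{(b)} above are equivalent, and they hold
  exactly when $d=1$ or $k\le3$.
\end{theorem}

Centre-by-$\mathcal{N}_{\mathbf{c}}$ groups are defined by such a
word, of weight $1+\prod_i(c_i+1)$, so this includes
\cite[Thm.~1.2]{KMP}.  Finally, our criterion for the Magnus property
yields explicit groups of the kind whose existence is proved in
\cite[Thm.~1.3]{KMP} by means of ultraproducts.

\begin{theorem}\label{thm:examples}
  Let $c\in\N$ and $R=\Q[T]/(T^c)$.  The countable metabelian group
  $(1+TR)\ltimes R$ is torsion-free, is nilpotent of class
  exactly~$c$, and has the Magnus property.
\end{theorem}

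Several ideas below come from~\cite{KMP}.  The first pair in the table
is essentially the one used for class~$3$ in \cite[Prop.~3.7]{KMP}.
Twisting an element $x^pz$ by a cyclotomic unit is the idea of
\cite[Props.~4.1 and~4.3]{KMP}; we use the classical non-trivial unit
of the integral group ring of a cyclic group of order~$5$ and shorten
the verification.  Proposition~\ref{prop:positive} is a variant of
\cite[Prop.~3.2 and Lem.~5.1]{KMP}, and the groups in
Theorem~\ref{thm:examples} imitate the $p$-adic groups in
\cite[\S5]{KMP}.  None of these results is assumed.

\medskip

\noindent\emph{Notation.}  Our conventions are $a^b=b^{-1}ab$,
$[a,b]=a^{-1}a^b$ and $[a,b,c]=[[a,b],c]$.  The normal closure of $g$
in $G$ is $\langle g\rangle^G$, and $\gamma_i(G)$ is the $i$th term of
the lower central series.  Matrix units are denoted by $E_{ij}$.  When
a homomorphism from a relatively free group is specified on two free
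generators, any further free generators are sent to~$1$.

\section{Preliminaries}\label{sec:prelim}

We use that $[\gamma_i(H),\gamma_j(H)]\le\gamma_{i+j}(H)$ for every
group~$H$, and that free nilpotent groups of class at most $2$ are
torsion-free; see, for instance, \cite{ClMaZy17}.  The following
observation is folklore.

\begin{lemma}\label{lem:closure}
  Let $G$ be a group, $g\in G$ and $N=\langle g\rangle^G$.  Suppose
  that
  \begin{enumerate}
  \item[(i)] $G$ is nilpotent and $v\in[N,G]$, or
  \item[(ii)] $G$ is soluble and $v\in[N,N]$.
  \end{enumerate}
  Then $\langle gv\rangle^G=N$.
\end{lemma}

\begin{proof}
  Certainly $\langle gv\rangle^G\le N$.  In
  $\bar G=G/\langle gv\rangle^G$ we have $\bar g=\bar v^{-1}$.  Hence
  $\bar N=[\bar N,\bar G]$ in case~(i), and $\bar N=[\bar N,\bar N]$
  in case~(ii).  Either way, $\bar N=1$.
\end{proof}

We also need the usual rule for leading terms of commutators.  Let $J$
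be the ring of strictly upper triangular integral $n\times n$
matrices, so that $J^n=0$ and $\UT_n(\Z)=1+J$.  For $P\in J^i$ and
$Q\in J^j$ we have
\begin{equation}\label{eq:leading}
  \begin{split}
    [1+P,1+Q]&=1+(1+P)^{-1}(1+Q)^{-1}(PQ-QP)\\
             &\equiv 1+PQ-QP \pmod{J^{i+j+1}}.
  \end{split}
\end{equation}
This residue class depends only on $P$ modulo $J^{i+1}$ and $Q$
modulo~$J^{j+1}$.  The formula also shows that $\UT_n(\Z)$ is
nilpotent of class at most $n-1$.

\section{Nilpotent groups and nilpotent quotients}

We begin with a sufficient condition for the Magnus property.  Its
hypothesis on commutators has been studied for other purposes;
see~\cite{GoNa}.

\begin{proposition}\label{prop:positive}
  Let $G$ be a torsion-free nilpotent group in which
  $\{[g,w]\mid w\in G\}$ is a subgroup for every $g\in G$.  Then $G$
  has the Magnus property.  This applies to all torsion-free nilpotent
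  groups of class at most~$2$.
\end{proposition}

\begin{proof}
  Suppose that $\langle g\rangle^G=\langle h\rangle^G\ne1$.  The
  subgroup $C=\{[g,w]\mid w\in G\}$ is normal, because
  $[g,w]^v=[g,v]^{-1}[g,wv]$.  The coset $gC$ is the conjugacy class
  of $g$, and it is a central element of $G/C$.

  If $g^m=[g,w]$ with $m\in\Z$, then $g^w=g^{m+1}$, and so
  $[g,w,\dots,w]=g^{m^r}$, where $w$ occurs $r$ times.  As $G$ is
  nilpotent and torsion-free, this forces $m=0$.  Thus $gC$ generates
  an infinite cyclic central subgroup of $G/C$.  Since $hC$ generates
  the same subgroup, $h$ or $h^{-1}$ lies in $gC$, as required.

  In class at most $2$ the map $w\mapsto[g,w]$ is a homomorphism, so
  its image is a subgroup.
\end{proof}

The next proposition produces the first and the last pair of the
table.

\begin{proposition}\label{prop:rank}
  Let $\mathcal{V}$ be a variety, and let $x,y$ be distinct free
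  generators of a $\mathcal{V}$-free group $G$.  Suppose that
  \begin{enumerate}
  \item[(i)] $G$ is nilpotent, $n=4$ and $w=y$, or
  \item[(ii)] $G$ is soluble, $n=6$ and $w=[x,y]$.
  \end{enumerate}
  If $\mathcal{V}$ contains the $2$-generated subgroups of
  $\UT_n(\Z)$, then $x$ and $h=x[x,w,w]$ form a Magnus pair in~$G$.
\end{proposition}

\begin{proof}
  Put $N=\langle x\rangle^G$.  Then $[x,w]\in N$, and in case~(ii)
  also $w\in N$.  Hence Lemma~\ref{lem:closure} gives
  $\langle h\rangle^G=N$.

  Define $\varphi\colon G\to\UT_n(\Z)$ by $\varphi(x)=1+A$ and
  $\varphi(y)=1+B$, where $A$, $B$ and an auxiliary matrix $W$ are
  given by
  \[
    \begin{array}{c|l|l|l}
      & A & B & W\\ \hline
      \text{(i)} & E_{23} & E_{12}+E_{34} & B=E_{12}+E_{34}\\
      \text{(ii)} & E_{23}+E_{34}+E_{45} & E_{12}+E_{56}
        & AB-BA=E_{46}-E_{13}.
    \end{array}
  \]
  In both cases $W^2=0$ and $WAW=\pm E_{1n}$.  Write $n=2j+2$.  Then
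  $W\in J^j$ and $\varphi(w)\equiv1+W$ modulo $J^{j+1}$, by definition
  in case~(i) and by~\eqref{eq:leading} in case~(ii).  As
  $J^{2j+2}=0$, two applications of~\eqref{eq:leading} give the
  equality
  \[
    \varphi([x,w,w])=1+(AW-WA)W-W(AW-WA)=1-2WAW.
  \]
  Since $AE_{1n}=0$, we obtain
  \[
    \varphi(x)-1=A\qquad\text{and}\qquad\varphi(h)-1=A\mp2E_{1n}.
  \]
  The first row and the last column of $A$ are zero, so the second of
  these matrices has larger rank than the first.  But the rank of
  $M-1$ does not change when an invertible matrix $M$ is conjugated or
  inverted.  Therefore $h$ is not conjugate to $x^{\pm1}$.
\end{proof}

\section{Polynilpotent groups}

One more pair is needed before we can prove
Theorems~\ref{thm:main} and~\ref{thm:outer}.

\begin{proposition}\label{prop:metabelian}
  Let $x,y$ be distinct free generators of a free metabelian
  group~$G$.  Put $z=[x,y]$ and $s=z^xz^{x^{-1}}z^{-1}$.  Then
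  $g=x^5z$ and $h=x^5s$ form a Magnus pair in~$G$.
\end{proposition}

\begin{proof}
  In $G$ and in each of its quotients, the derived subgroup is a
  module for $\Z[T^{\pm1}]$, with $T$ acting as conjugation by~$x$.
  In exponential notation, $s=z^u$ for $u=T+T^{-1}-1$.  With
  $u^*=T^2+T^{-2}-1$ we have
  \begin{equation}\label{eq:unit}
    uu^*=1+(T^5-1)(T^{-2}-T^{-3}).
  \end{equation}

  In $G/\langle g\rangle^G$, the element $z=x^{-5}$ commutes with $x$.
  Hence $s=z$ and $h=g=1$ there.  In $G/\langle h\rangle^G$, the
  element $x^5=s^{-1}$ lies in the derived subgroup and so commutes
  with~$z$.  Thus \eqref{eq:unit} gives $z=z^{uu^*}=s^{u^*}$, and
  $s^{u^*}=s$ because $s=x^{-5}$ commutes with~$x$.  Hence $g=h=1$ in
  this quotient too.  We conclude that
  $\langle g\rangle^G=\langle h\rangle^G$.

  Let $\zeta=e^{2\pi i/5}$, and consider the metabelian group of plane
  motions $\langle\rho\rangle\ltimes\{\tau(t)\mid t\in\CC\}$, where
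  \[
    \rho=\begin{pmatrix}1&0\\0&\zeta\end{pmatrix},\qquad
    \tau(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
    \tau(t)^\rho=\tau(\zeta t).
  \]
  Conjugation and inversion in this group preserve the length $|t|$ of
  a translation~$\tau(t)$.  As $\rho^5=1$, the homomorphism given by
  $x\mapsto\rho$ and $y\mapsto\tau(1)$ sends $g$ to $\tau(1-\zeta)$
  and $h$ to $\tau((1-\zeta)u(\zeta))$.  Since
  $|u(\zeta)|=|2\cos(2\pi/5)-1|<1$, the element $h$ is not conjugate
  to~$g^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If (c) holds, then $G$ is free nilpotent of class at most~$2$.  This
  gives (b), and (a) follows from Proposition~\ref{prop:positive}.

  Suppose that (c) fails.  If $l=1$, then $c_1\ge3$ and
  Proposition~\ref{prop:rank}(i) applies.  If $\mathbf{c}=(1,1)$, then
  Proposition~\ref{prop:metabelian} applies.  For all other class rows
  $m=\prod_i(c_i+1)$ is at least~$6$.  Since
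  \[
    \gamma_{c_l+1}\bigl(\cdots\gamma_{c_1+1}(H)\cdots\bigr)\le\gamma_m(H)
  \]
  for every group $H$, the variety $\mathcal{N}_{\mathbf{c}}$ then
  contains $\UT_6(\Z)$.  As $G$ is soluble,
  Proposition~\ref{prop:rank}(ii) applies.

  In each case $G$ contains a Magnus pair, so (a) fails.  The two
  members of the pair are distinct but congruent modulo $\gamma_3(G)$,
  so (b) fails as well.
\end{proof}

This completes the proof of the main result.  The rest of the paper
deals with the two supplements.

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
  Let $\omega$ be the given word and $\mathcal{V}$ its variety.  For
  words $\alpha,\beta$ in disjoint variables, the verbal subgroups of
  a group $H$ satisfy $[\alpha,\beta](H)=[\alpha(H),\beta(H)]$.  By
  induction, $\omega(H)$ lies between the $(k-1)$st derived subgroup
  of $H$ and $\gamma_k(H)$.  In particular, $G$ is soluble.

  If $d=1$ or $k\le3$, then $G$ is free nilpotent of class at most
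  $2$, and Proposition~\ref{prop:positive} applies.  Now let $d\ge2$
  and $k\ge4$.  As before, it suffices to show that one of our three
  pairs is a Magnus pair in~$G$.  For $k\ge6$ this follows from
  Proposition~\ref{prop:rank}(ii).  For $k\in\{4,5\}$, the variety is
  defined by the vanishing of one of
  \[
    \gamma_4,\qquad\gamma_5,\qquad[\gamma_2,\gamma_2],\qquad
    [\gamma_3,\gamma_2],\qquad[[\gamma_2,\gamma_2],\gamma_1].
  \]
  The first three cases are polynilpotent and were treated above.  For
  the other two, note that if $H$ is $2$-generated, then
  $\gamma_2(H)/\gamma_3(H)$ is cyclic, whence
  \[
    [\gamma_2(H),\gamma_2(H)]=[\gamma_3(H),\gamma_2(H)]\le\gamma_5(H).
  \]
  In the fifth case $\mathcal{V}$ therefore contains the $2$-generated
  subgroups of $\UT_6(\Z)$, and Proposition~\ref{prop:rank}(ii)
  applies.  In the fourth case $\mathcal{V}$ contains all metabelian
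  groups, and its $2$-generated members are metabelian.  So the
  subgroup $\langle x,y\rangle$ on two free generators is free
  metabelian, and it contains the Magnus pair of
  Proposition~\ref{prop:metabelian}.  This subgroup is a retract
  of~$G$, so the pair remains a Magnus pair in~$G$.
\end{proof}

\section{Torsion-free nilpotent groups of arbitrary class}

We close with a second application of
Proposition~\ref{prop:positive}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
  The group $G=(1+TR)\ltimes R$ consists of the pairs $(a,r)$ with
  $a\in1+TR$ and $r\in R$, multiplied by the rule
  $(a,r)(b,s)=(ab,rb+s)$.  For $q\in\Q$ and $i,m\in\N$, a congruence
  $a\equiv1+qT^i$ modulo $T^{i+1}R$ implies $a^m\equiv1+mqT^i$.  Hence
  $1+TR$ is torsion-free, and so is~$G$.

  Identify $R$ with the subgroup $\{1\}\times R$.  Then
  \[
    [(a,r),(b,s)]=r(b-1)-s(a-1).
  \]
  It follows that $\gamma_{i+1}(G)=T^iR$ for $i\in\N$, so $G$ has
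  class exactly~$c$.  For fixed $g=(a,r)$, the same formula shows that
  $\{[g,w]\mid w\in G\}$ is the ideal $rTR+(a-1)R$.  By
  Proposition~\ref{prop:positive}, $G$ has the Magnus property.
\end{proof}

\end{document}
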